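# A short proof of the simplest normal form theorem for the Hopf-zero singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gazor and Mokhtari computed the simplest formal normal forms of Hopf-zero singularities whose axial equation contains the term $y^2+z^2$. We give a short proof of their classification, based on one bidiagonal operator on functions and one exact sequence. The proof supplies some conditions that are needed for uniqueness and are missing from the original statement. It also shows that the transcendence hypothesis can be replaced by non-resonance if the normal form is chosen suitably.

## 1. The theorem

Let $V$ be a formal vector field on $\mathbb R^3$ with linear part $\Theta=z\partial_y-y\partial_z$. *Conjugate* means conjugate by a formal diffeomorphism tangent to the identity. Put $u=2(y^2+z^2)$ and write $u\partial_u$ for $\frac12(y\partial_y+z\partial_z)$. Let
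$$\mathcal O=\mathbb R[[x,u]],\qquad \mathfrak m=(x,u),\qquad \mathfrak g=\{\phi\,\partial_x+\psi\,u\partial_u:\ \phi\in(x^2,u),\ \psi\in\mathfrak m\}.$$
By the Poincaré–Dulac theorem we may assume $V=(1+h)\Theta+v$, with *planar part* $v\in\mathfrak g$ and *phase* $h\in\mathfrak m$. We assume that the coefficient of $u\partial_x$ in $v$ is nonzero, and rescale $x$ to make it $1$. Since
$$[u\partial_x,\ \phi\,\partial_x+\psi\,u\partial_u]=u(\phi_x-\psi)\,\partial_x+u\psi_x\,u\partial_u,$$
induction on the ordinary degree in $(x,u)$ brings $v$ to the form
$$v=u\partial_x+\sum_{k\ge1}(a_kF_k+b_kE_k),\tag{1}$$
where
$$F_k=x^k\big(x\partial_x-(k+1)u\partial_u\big),\qquad E_k=x^k(x\partial_x+u\partial_u).$$
In [GM] the fields $u\partial_x,F_k,E_k$ are called $F^{-1}_0,F^k_k,E^k_k$.

Let $r$ and $s$ be the first indices with $a_r\ne0$ and $b_s\neq0$. Assume that $m=\min(r,s)$ is finite. Put
$$n=m+1,\quad a=a_m,\quad b=b_m,\quad \lambda=n(a+b),\quad \mu=b-na,\quad p=u+(a+b)x^n,$$
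$$X=u\partial_x+aF_m+bE_m=p\,\partial_x+\mu x^m u\partial_u,\qquad G_k=x^k\big(\lambda x\partial_x+(k+1)\mu\,u\partial_u\big).$$

**Theorem.** *In each of the following cases, $V$ is conjugate to exactly one field*
$$\Theta+X+\sum_{k>m}(\alpha_kF_k+\beta_kE_k)+\sum_{k\ge1}\gamma_kx^k\Theta$$
*satisfying the listed conditions.*

**(i)** *$r<s$. Congruences are modulo $2n$.*

- *$\alpha_k=0$ for $k\equiv r-1$ and for $k\equiv r$.*
- *For $k\equiv-1$: $\gamma_k=0$, and $\beta_k=0$ (style I) or $\alpha_k=0$ (style II).*
- *If $v$ has no nonconstant formal first integral, there are integer invariants $\sigma,\tau$, defined in §4, and for all $j\ge1$:*
$$\gamma_{\sigma+2nj}=0;\qquad \alpha_{\tau+2nj}=0\ \text{ if }\tau<2\sigma;\qquad \beta_{\tau+2nj}=0\ \text{ if }\tau=2\sigma\text{ or }\tau\equiv-1.$$

*If $s<\infty$ and $s\not\equiv0,-1$, the last item applies with $\sigma=s$ and $\tau=r+s$.*

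**(ii)** *$s<r$. Congruences are modulo $n$.*

- *$\alpha_k=0$ for $k\equiv-2$, $k\ne2s$.*
- *$\beta_k=0$ for $k\equiv-1$, $k\ne n^2-1$.*
- *$\gamma_k=0$ for $k\equiv-1$, $k\ne s$.*
- *There is at most one further condition. Let $t$ be the first index with $(\alpha_t,\beta_t)\ne(0,0)$. If $\alpha_t\ne0$ and $t\ne2s$, the condition is $\alpha_{t+ns}=0$. If $\alpha_t=0$ and $t\ne n^2-1$, it is $\beta_{t+ns}=0$. In the remaining cases it is given by the general rule of §5.*

**(iii)** *$r=s$ and $a/b$ is transcendental. Congruences are modulo $n$.*

- *For $k\equiv-1,-2$ with $k\ne2s$: $\beta_k=0$ (style I) or $\alpha_k=0$ (style II).*
- *$\gamma_k=0$ for $k\equiv-1$, $k\ne s$.*

**(iv)** *$r=s$ and $i\lambda+j\mu\ne0$ for all integers $i\ge-1$, $j\ge0$ with $i+j\ge1$. The conditions are those of (iii), except that for $k\equiv-1$ we require $\alpha_kF_k+\beta_kE_k\in\mathbb RG_k$ in place of $\alpha_k=0$ or $\beta_k=0$.*

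### Previous work

Unique normal forms for generic quadratic parts are due to Algaba, Freire and Gamero [AFG] and to Chen, Wang and Yang [CWY]. The volume-preserving and Eulerian subfamilies are treated in [GM2] and [GMS]. Orbital normal forms appear in [GS] and [AFGG].

Parts (i)–(iii) are the main theorem of Gazor and Mokhtari [GM, Theorems 4.3, 4.6, 4.7], with the corrections listed in §6. Theirs is the only proof I know. It uses an $\mathfrak{sl}_2$-adapted basis and its structure constants, an auxiliary operator on a larger Lie algebra, and three separate kernel computations with Pochhammer symbols. It then needs nonvanishing arguments for coupled recurrences, and imports results from [GM2].

### What is new

The proof below needs none of that machinery. Kernels and cokernels are read off from the diagonal of a bidiagonal matrix, and no recurrence is solved or sum evaluated. The only outside results used are the Poincaré–Dulac theorem, the Jordan decomposition of formal vector fields and the snake lemma.

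The proof also repairs the uniqueness statements in (i) and (ii). Part (iv) is a by-product. It covers every irrational ratio $a/b$, whereas [GM] leaves algebraic ratios open.

Several ideas are borrowed. Lemma 1 is a form of Baider's principle [B], and the weights are those of [BS, GM]. Splitting the homological operator into two scalar operators is the method of Stróżyna and Żołądek [SZ] for the Bogdanov–Takens singularity; their problem has no phase and no distinguished line $u=0$. The intermediate form (8) is in the spirit of Loray [L]. Transcendence is used as in [WLHJ, GM].

## 2. Three lemmas

From now on $\deg x=1$ and $\deg u=n$. Let $\mathcal O_e$ be the part of $\mathcal O$ of degree $e$, and put $\mathfrak g_d=\mathcal O_{d+1}\partial_x\oplus\mathcal O_d\,u\partial_u$. Then $\mathfrak g=\prod_{d\ge1}\mathfrak g_d$, the fields $E_k,F_k,G_k$ have degree $k$, and $X$ has degree $m$.

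The *leading term* of a series is its lowest nonzero homogeneous part, and $\operatorname{ord}$ is the degree of that part. Thus $v$ has leading term $X$. Spans $\langle\cdot\rangle$ allow formal infinite sums. The Euler field $D=x\partial_x+nu\partial_u$ satisfies
$$[X,fD]=(Xf)D-mfX.\tag{2}$$

### Uniqueness

**Lemma 1.** *Let $(L,L_0)$ be $(\operatorname{ad}_v,\operatorname{ad}_X)$ acting on $\mathfrak g$, or $(v,X)$ acting on $\mathfrak m$. Let $K_j$ be elements whose leading terms form a basis of $\ker L_0$. Suppose that the leading terms $Z_j$ of the nonzero $LK_j$ are linearly independent modulo $\operatorname{im}L_0$. Put $I=\operatorname{im}L_0\oplus\langle Z_j\rangle$.*

*(a) $I$ is spanned by the leading terms of the elements of $\operatorname{im}L$, so it depends only on the conjugacy class of $v$. The kernel of $L$ is spanned by the $K_j$ with $LK_j=0$.*

*(b) For vector fields, let $N$ be a graded complement of $I$ in degrees $>m$. Then $v$ is conjugate to exactly one element of $X+N$. For functions, let $N'$ be a graded complement of $I$ in $\mathfrak m$. Then $\mathfrak m=N'\oplus v(\mathfrak m)$.*

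*Proof.* Write any $Y$ as $Y'+\sum c_jK_j$, with $Y'$ in a fixed graded complement of $\ker L_0$. If $Y'\neq0$, then $LY'$ has a nonzero leading term in $\operatorname{im}L_0$. Hence the leading terms of $LY'$ and of the $c_jLK_j$ cannot cancel. Conversely, each nonzero element of $I$ of degree $k$ is the leading term of some $LY$, and $\operatorname{ord}Y\to\infty$ as $k\to\infty$. Since conjugation preserves leading terms, (a) follows.

The fields $e^{\operatorname{ad}Y}v-v$ and $[Y,v]$ have the same leading term. So the $I$-components of $v$ can be removed degree by degree, and the process converges. If two distinct elements of $X+N$ were conjugate, their difference would have its leading term in $I\cap N=0$. The argument for functions is the same. ∎

**The phase.** A conjugacy between Poincaré–Dulac normal forms preserves their common semisimple part $\Theta$. Its logarithm therefore lies in $\mathfrak g\oplus\mathfrak m\Theta$, in which $\mathfrak m\Theta$ is an abelian ideal. So the conjugacy is composed of two maps,
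$$(v,h)\mapsto(e^{\operatorname{ad}Y}v,\ e^Yh)\quad(Y\in\mathfrak g),\qquad (v,h)\mapsto(v,\ h+v(g))\quad(g\in\mathfrak m).$$
Once $v$ is normalized, it remains to classify $h\in\mathfrak m/v(\mathfrak m)\cong N'$ under the maps $e^Y$ with $[Y,v]=0$. If $Y=fv$ with $v(f)=0$, then $e^Yh-h\in v(\mathfrak m)$. This proves:

**(P)** *If $\ker\operatorname{ad}_v$ consists of fields $fv$ with $v(f)=0$, then $V$ is conjugate to exactly one field with planar part in $X+N$ and phase in $N'$.*

### Functions

For $c\in\mathbb R$ put $X_cf=Xf-cx^mf$. Then
$$X_c(x^iu^j)=i\,x^{i-1}u^{j+1}+\big(i\lambda/n+j\mu-c\big)\,x^{i+m}u^j.\tag{3}$$

**Lemma 2.** *For $e\ge-m$, the cokernel of $X_c:\mathcal O_e\to\mathcal O_{e+m}$ is spanned by $x^{e+m}$.*

*(a) If $n\nmid e$, the map is injective and its cokernel has dimension one.*

*(b) If $e=ln$, the map is bijective unless $c=i\lambda+j\mu$ for some integers $i,j\ge0$ with $i+j=l$. In that case its kernel and cokernel have dimension one.*

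*Proof.* By (3), a monomial divisible by $u$ is congruent modulo the image to a multiple of a monomial of lower degree in $u$. This gives the first claim.

If $n\nmid e$, every monomial of $\mathcal O_e$ is divisible by $x$. So $X_c$ raises the degree in $u$ by exactly one, which gives (a).

If $e=ln$, then $\mathcal O_{e+m}=x^m\mathcal O_e$. In the basis $x^{ni}u^j$ the map $x^{-m}X_c$ is triangular, with diagonal entries $i\lambda+j\mu-c$. This gives (b). ∎

### Vector fields

Throughout, $d\ge1$ and $k=d+m$. Define
$$C_k=\mathfrak g_k/[X,\mathfrak g_d],\qquad A_k=\mathcal O_d/X\mathcal O_{d-m},\qquad Q_k=\mathcal O_{k+n}/X_\lambda\mathcal O_{k+1},$$
$$\omega(\phi\,\partial_x+\psi\,u\partial_u)=p\psi-\mu x^m\phi .$$

**Lemma 3.** *If $\mu\neq0$, there is an exact sequence*
$$0\to\ker X|_{\mathcal O_{d-m}}\xrightarrow{\cdot X}\ker\operatorname{ad}_X|_{\mathfrak g_d}\xrightarrow{\omega}\ker X_\lambda|_{\mathcal O_{k+1}}\xrightarrow{\delta}A_k\xrightarrow{\cdot X}C_k\xrightarrow{\omega}Q_k\to0,$$
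*where $\delta(\omega(Y))=g$ if $[X,Y]=gX$. The image of $A_k$ in $C_k$ is spanned by $G_k$, whose class equals that of $(d+1)x^dX$. Any element of $\langle E_k,F_k\rangle$ not proportional to $G_k$ spans $Q_k$.*

*Proof.* The polynomials $p$ and $x^m$ are coprime and generate the ideal $(u,x^m)$. Hence
$$0\to\mathcal O_{d-m}\xrightarrow{\cdot X}\mathfrak g_d\xrightarrow{\omega}\mathcal O_{d+n}\to0$$
is exact. Clearly $[X,gX]=(Xg)X$.

We have $X\wedge Y=\omega(Y)\,\partial_x\wedge u\partial_u$, and the Lie derivative along $X$ multiplies $\partial_x\wedge u\partial_u$ by $-\lambda x^m$. Therefore $\omega([X,Y])=X_\lambda\omega(Y)$. The snake lemma now gives the sequence.

By Lemma 2, $A_k$ is spanned by $x^d$, and
$$[X,x^{d+1}\partial_x]=(d+1)x^dX-G_k.$$
Likewise $Q_k$ is spanned by $\omega(x^{k+1}\partial_x)=-\mu x^{k+n}$. Finally, $G_k$ and $x^{k+1}\partial_x$ form a basis of $\langle E_k,F_k\rangle$. ∎

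In every case of the theorem, $\mu\ne0$.

## 3. Proof of (iv) and (iii)

Congruences are modulo $n$.

**Part (iv).** By Lemma 2, $X$ is injective on $\mathfrak m$, and $\mathfrak m/X\mathfrak m$ has as a basis the $x^k$ with $k\not\equiv-1$ or $k=m$. Also $X_\lambda$ is injective on $\mathcal O_{k+1}$.

By Lemma 3, $\ker\operatorname{ad}_X=\mathbb RX$ and $0\to A_k\to C_k\to Q_k\to0$ is exact. Moreover
$$A_k=0\iff k\equiv-2\text{ and }k\ne2m,\qquad\qquad Q_k=0\iff k\equiv-1.$$
Neither $E_k$ nor $F_k$ is proportional to $G_k$, since $\lambda\ne(k+1)\mu$ and $\lambda\ne-\mu$. So a basis of $C_k$ is given by:

- either one of $E_k,F_k$, if $A_k=0$;
- $G_k$, if $Q_k=0$;
- both $E_k$ and $F_k$, otherwise.

Lemma 1, with the single element $K_0=v$, and (P) give (iv).

**Part (iii).** The hypothesis of (iv) holds. It remains to show that for $k\equiv-1$, each $Z\in\{E_k,F_k\}$ spans $C_k$. Here $d=ln$ and $\dim\mathfrak g_k=\dim\mathfrak g_d+1$. So we must show that
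$$\mathfrak g_d\oplus\mathbb R\to\mathfrak g_k,\qquad(Y,c)\mapsto[X,Y]+cZ$$
has nonzero determinant. By rescaling $u$ and dividing $X$ by $b$, we may assume $b=1$. The determinant is then a polynomial in $a$ with rational coefficients. As $a$ is transcendental, it suffices to find one value at which this polynomial is nonzero.

Take $a=-1$. Then $\lambda=0$, $\mu\neq0$ and $X=u(\partial_x+\mu x^m\partial_u)$. The $\partial_x$-coefficient of every $[X,Y]$ is divisible by $u$, so $Z\notin[X,\mathfrak g_d]$.

The function $q=\omega(D)=nu-\mu x^n$ satisfies $Xq=0$, so $\omega(q^lD)$ spans $\ker X_\lambda|_{\mathcal O_{k+1}}$. By (2), $\delta$ sends it to $-mq^l$, which is not in $X\mathcal O\subset(u)$. Also $X$ is injective on $\mathcal O_{d-m}$, because $n\nmid d-m$. By Lemma 3, $\operatorname{ad}_X$ is injective on $\mathfrak g_d$. Hence the determinant is nonzero. ∎

## 4. Proof of (i)

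Here $m=r$, $\lambda=-\mu=na$ and $G_k=\lambda F_k$. Congruences are modulo $2n$. In the coordinates $(x,p)$,
$$X=p\,\partial_x+na^2x^{2n-1}\partial_p,\qquad\text{with first integral}\quad H=p^2-a^2x^{2n}=u^2+2ax^nu.$$

**Step 1: functions.** By Lemma 2, $\ker X=\mathbb R[[H]]$, and $x^e\in X\mathcal O$ exactly when $e\equiv-1$. The space $X\mathcal O$ is an $\mathbb R[[H]]$-module, and
$$X(x^{i+1}p)=(i+1)x^iH+(i+1+n)a^2x^{i+2n}.\tag{4}$$
So $x^iH^j$ is a nonzero multiple of $x^{i+2nj}$ modulo $X\mathcal O$. Consequently
$$\mathcal O=X\mathcal O\oplus\mathcal M,\qquad \mathcal M=\bigoplus_{i=0}^{2n-2}x^i\,\mathbb R[[H]].\tag{5}$$

**Step 2: vector fields.** By Lemma 2, $\ker X_\lambda|_{\mathcal O_{k+1}}$ is nonzero only when $d=2nj$. It is then spanned by $\omega(H^jD)$. By (2), $\delta$ sends this element to $-rH^j$, which is nonzero in $A_k$ by (5). Lemmas 2 and 3 now give $\ker\operatorname{ad}_X=\mathbb R[[H]]X$ and
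$$F_k=0\text{ in }C_k\iff k\equiv r-1\text{ or }k\equiv r,\qquad\qquad C_k/\langle F_k\rangle\cong Q_k=0\iff k\equiv-1.\tag{6}$$
Since $E_k$ spans $Q_k$, this gives the style I basis of $C_k$.

For style II, let $k\equiv-1$ and write $x^k=Xf$. The involution $\iota:p\mapsto-p$ anticommutes with $X$, so we may replace $f$ by $\frac12(f-\iota f)$. This function lies in $X\mathcal O$ by (5), because $\iota$ fixes $\mathcal M$ pointwise and preserves $X\mathcal O$. Thus $f=Xg$, and (2) gives $[X,fD+rgX]=x^kD$. Since
$$(k+2)\,x^kD=(k+2+r)E_k-rF_k,\tag{7}$$
the classes of $E_k$ and $F_k$ are nonzero multiples of each other. So either one spans $C_k$.

**Step 3: an intermediate form.** By Lemma 3, $x^kD$ spans $Q_k$, and by (2) every $(Xf)D$ maps to zero there. So $\mathcal M_kD$ spans $Q_k$, and $\mathcal M_dX+\mathcal M_kD$ spans $C_k$. It follows that $v$ is conjugate to a field
$$v=T^{-1}(X+BD),\qquad T,B\in\mathcal M,\quad T(0)=1,\quad \sigma:=\operatorname{ord}B>r.\tag{8}$$
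Indeed, suppose the two sides agree below degree $k$. Their difference in degree $k$ has the form $[X,Y]+gX+g'D$ with $g,g'\in\mathcal M$. Remove $[X,Y]$ by a conjugation, and replace $(T,B)$ by $(T-g,\ B+g')$.

By Lemma 1(a), we may use the form (8) to compute $I$. If $B=0$, take $K_j=H^j$ for functions and $K_j=H^jv$ for vector fields. Then every $LK_j$ vanishes, and (P) finishes the proof.

Assume now that $B\ne0$. For $j\geq1$, the series $v(H^j)=2njT^{-1}BH^j$ has a nonzero leading term in $\mathcal M$, of degree $\sigma+2nj$. By Lemma 1, $v$ has no nonconstant first integral, and the additional phase conditions are $\gamma_{\sigma+2nj}=0$.

**Step 4: the remaining planar conditions.** The series $rT-DT$ lies in $\mathcal M$ and has constant term $r$. So there is a unique $\eta\in\mathbb R[[H]]$ such that
$$\Gamma:=B-\eta\,(rT-DT)\ \in\ \bigoplus_{i=1}^{2n-2}x^i\,\mathbb R[[H]].$$
Define
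$$\tau=\min(r+\operatorname{ord}\Gamma,\ 2\sigma).$$
If $\sigma\not\equiv0$, then $\operatorname{ord}\eta>\sigma=\operatorname{ord}\Gamma$, so $\tau=r+\sigma<2\sigma$. If $\sigma\equiv0$, then $\operatorname{ord}\eta=\sigma$.

Take $K_j=H^jv+f_jD$ with $f_j=2nj\,\eta H^j$. Its leading term is $H^jX$, and $K_0=v$. From (8),
$$T[v,D]=-(rT-DT)v+(rB-DB)D,\qquad T\,v(f)=B\,Df\quad\text{for }f\in\mathbb R[[H]].$$
Hence
$$T[v,K_j]=2njH^j\Gamma\,v+\big(B\,Df_j+f_j(rB-DB)\big)D.$$

Let $j\ge1$ and $k=\tau+2nj$. The coefficient of $D$ has order at least $2\sigma+2nj$.

- If $\tau<2\sigma$, then $Z_j=gX$ with $0\ne g\in\mathcal M_d$ and $d\not\equiv0,-1$. By (6), its class in $C_k$ is nonzero and proportional to $F_k$. This gives $\alpha_k=0$. When $k\equiv-1$ this class spans $C_k$, so $\beta_k=0$ as well.
- If $\tau=2\sigma$, then $\sigma\equiv0$. The leading term of the coefficient of $D$ is $2nj+r$ times that of $f_jB$, so it is a nonzero multiple of a power of $H$. Thus $Z_j$ has nonzero image in $Q_k$. This gives $\beta_k=0$.

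The $Z_j$ have distinct degrees, so Lemma 1 applies and $\ker\operatorname{ad}_v=\mathbb Rv$. Now (P) gives existence and uniqueness. By Lemma 1(a), $\sigma$ and $\tau$ are invariants.

**Step 5: $\sigma=s$ when $s<\infty$ and $s\not\equiv-1$.** Return to the form (1). The field $u\partial_x+\sum a_kF_k$ annihilates $\tilde H=u^2+2u\sum a_kx^{k+1}$. Hence
$$v(\tilde H^j)=jb_sH^{j-1}E_sH+\cdots.$$
We have $F_sH=-2X(x^{s+1}u)$. By (7), the displayed term is therefore a nonzero multiple of $x^sH^j$ modulo $X\mathcal O$. By Step 1 it is not in $X\mathcal O$. Lemma 1(a), applied with $K_j=\tilde H^j$, gives $\sigma=s$. ∎

## 5. Proof of (ii)

Here $m=s$, $\lambda=nb$ and $\mu=b$. Congruences are modulo $n$. With $R=x\partial_x+u\partial_u$ we have $X=u\partial_x+bx^sR$, $E_k=x^kR$ and
$$[X,fR]=(X_{sb}f)R.\tag{9}$$
In particular, $S=u^sR$ commutes with $X$. It has degree $ns$.

**Step 1: kernels and cokernels.** On $\mathcal O_{ln}$, the diagonal entries of Lemma 2 are $b(ni+j)-c$ with $i+j=l$. Thus:

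- $X$ is bijective for $l\ge1$.
- $X_{sb}$ is bijective for $l\ne s$.
- For $l\ge2$, $X_\lambda$ is bijective unless $l=n$. For $l=n$ its kernel is spanned by $u^n=\omega(S)$.

So $X$ is injective on $\mathfrak m$, which gives the listed conditions on $\gamma_k$ as in §3. In Lemma 3 we have $\delta=0$ and $\ker\operatorname{ad}_X=\langle X,S\rangle$. Moreover
$$A_k=0\iff k\equiv-2,\ k\ne2s,\qquad\qquad Q_k=0\iff k\equiv-1,\ k\ne n^2-1.$$
The field $E_k$ is not proportional to $G_k$, so it spans $Q_k$. When $Q_k=0$, it vanishes in $C_k$ by (9). Therefore
$$C_k=\langle x^dX\rangle\oplus\langle E_k\rangle\cong A_k\oplus Q_k.\tag{10}$$
Modulo $E_k$, the class of $F_k$ is a nonzero multiple of that of $x^dX$. So the first two conditions in (ii) define a complement of $\operatorname{im}\operatorname{ad}_X$.

It remains to account for $S$. We shall use the following fact.

$(*)$ *For $e\ge1$ and $c\in\{0,sb\}$, the monomial $u^sx^e$ is a nonzero multiple of $x^{e+ns}$ modulo $X_c\mathcal O$.*

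Indeed, the last coefficient in (3) is now $b(i+j)-c$, and $i+j>s$ at each step of the reduction.

**Step 2: the part of $v$ that keeps the symmetry.** By (10), the argument for (8) conjugates $v$ to
$$v=T^{-1}(X+BR),\qquad T,B\in\mathbb R[[x]],\quad T(0)=1,\quad\operatorname{ord}B>s.$$
The only exponents $\equiv-1$ that can occur are $s$ in $T$ and $n^2-1$ in $B$. Let $T_0=1+c_1x^s$ and $B_0=c_2x^{n^2-1}$ be the corresponding parts of $T$ and $B$. Put
$$w=X+B_0R,\qquad v_0=T_0^{-1}w.$$
We look for $f=u^s+\cdots$ and $g$ in $\mathbb R[[x^n,u]]$ such that
$$X_{sb}f+B_0\,Rf-f\,RB_0=0,\qquad w(g)=-f\,RT_0.$$
Every term in these equations has degree $\equiv-1$. By Step 1 they can be solved degree by degree, with $\operatorname{ord}g\ge ns$.

The first equation says that $[w,fR]=0$. Hence $\tilde S=fR+gv_0$, which has leading term $S$, satisfies
$$[v_0,\tilde S]=T_0^{-1}\big(f\,RT_0+w(g)\big)v_0=0.$$
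We apply Lemma 1 with $K_0=v$ and $K_1=\tilde S$.

**Step 3: the rule when $v\neq v_0$.** Let $\nu=\operatorname{ord}(v-v_0)>s$. The leading term of $v-v_0$ is
$$W=\kappa\,x^{\nu-s}X+\kappa'E_\nu,$$
where $\kappa=0$ if $\nu\equiv-2$, and $\kappa'=0$ if $\nu\equiv-1$. Then $[v,\tilde S]=[v-v_0,\tilde S]$ has leading term
$$[W,S]=(s-\nu)\,u^sW.$$
By $(*)$, (9) and (10), its class in $C_{\nu+ns}$ is nonzero. The first component of this class is nonzero exactly when $\kappa\ne0$. So Lemma 1 and (P) give existence and uniqueness, with the further condition
$$\alpha_{\nu+ns}=0\ \text{ if }\kappa\ne0,\qquad\qquad\beta_{\nu+ns}=0\ \text{ if }\kappa=0.$$

To recover the two cases stated in the theorem, start Step 2 from a field $X+\alpha_tF_t+\beta_tE_t+\cdots$ that satisfies the first two conditions of (ii). Nothing changes below degree $t$. In degree $t$ the term is rewritten in the basis (10), and its $x^{t-s}X$-component is nonzero exactly when $\alpha_t\ne0$.

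This component belongs to $v_0$ only if $t=2s$, and the $E_t$-component belongs to $v_0$ only if $t=n^2-1$. So in both stated cases $\nu=t$, and $\kappa\ne0$ exactly when $\alpha_t\ne0$.

**Step 4: the rule when $v=v_0$.** There is no further planar condition, and $\ker\operatorname{ad}_v=\langle v,\tilde S\rangle$. Transport $\tilde S$ to the planar normal form. We must determine how $e^{\varepsilon\tilde S}$ acts on $\mathfrak m/v(\mathfrak m)$.

It fixes the class of $\ell=v(u)/u=bx^s+\cdots$, because $\tilde S\ell=v(\tilde S(u)/u)$. Modulo $v(\mathfrak m)$, write $h=c\ell+h_1$, where $c\in\mathbb R$ and $h_1\in\mathbb R[[x]]$ has no exponent $\equiv-1$.

If $h_1=0$, the class of $h$ is fixed and there is no further condition. Otherwise let $h_1=c'x^e+\cdots$ with $c'\neq0$. Then the flow of $\tilde S$ at time $\varepsilon$ changes the class of $h$ by $\varepsilon ec'u^sx^e+\cdots$. By $(*)$, exactly one $\varepsilon$ gives $\gamma_{e+ns}=0$, and this is the further condition. ∎

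## 6. Comparison with the statements in [GM]

We refer to the arXiv version. Its index ranges need two adjustments.

1. Its congruences must skip the degree in which the generator is $X$ or $\Theta$ itself. These degrees are $k=r+s$ in (i), and $k=2s$ (planar part) and $k=s$ (phase) in (ii) and (iii). The Rössler example in [GM] does retain the last two.
2. Style I of its Theorem 4.3 has $k\equiv2r$ in place of $k\equiv r-1$. Equation (6) shows that $r-1$ is correct, in agreement with style II of that theorem and with [GM2]. Also, one of the four phase conditions in that theorem is printed with modulus $r+1$ in place of $2(r+1)$.

With these adjustments, every vanishing assertion of Theorems 4.3, 4.6 and 4.7 of [GM] is contained in our theorem. When $s\equiv0,-1\pmod{2n}$ in (i), the conditions $\alpha_{r+s+2nj}=0$ of [GM] are part of our first item.

Our additional conditions cannot be dropped, as two examples show.

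**Case (i).** The conditions $\gamma_{\sigma+2nj}=0$ are absent from [GM]. Take $v=u\partial_x+F_1+E_2$. Then
$$v\big(u^2+2x^2u-\tfrac23x^3u-\tfrac{16}{15}x^5\big)=-\tfrac{16}{3}x^6+\cdots.$$
So $\gamma_6$, which is unrestricted in [GM], can be changed at will.

**Case (ii).** Take $v=u\partial_x+E_1+F_2$. The further condition in [GM] is $\alpha_4=0$, which repeats an earlier condition. Here $F_2=9E_2-4G_2$, so Step 3 of §5 has $W=9E_2$. Thus $\beta_4$, which is unrestricted in [GM], can be changed at will.
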